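\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\eps=\varepsilon
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Id{{\rm Id}}
\def\div{\operatorname{div}}
\newcommand{\B}[1]{\dot B^{#1}_{2,1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Large solutions and a sharp viscosity condition]{Compressible Navier--Stokes system in the plane: large solutions under a sharp condition on the bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the barotropic Navier--Stokes equations in $\R^2$ have a unique global solution with critical Besov regularity when the initial energy is at most a small multiple of $\mu\nu$. Here $\mu$ and $\lambda$ are the shear and bulk viscosities, and $\nu=\lambda+2\mu\geq\mu$. The density may have large variations. The small constant depends only on the pressure law and on sup norm bounds for $\log\varrho_0$ and $\nu^{-1}\Delta^{-1}\div(\varrho_0v_0)$. The density stays between two fixed positive constants, and a single vortex shows that this fails if the energy is a large multiple of $\mu\nu$.
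\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the Cauchy problem in $\R^2$ for the system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\varrho_t+\div(\varrho v)=0,\\[3pt]
\varrho(v_t+v\cdot\nabla v)-\mu\Delta v-(\lambda+\mu)\nabla\div v+\nabla P(\varrho)=0,
\end{array}\right.
\end{equation}
with data $(\varrho_0,v_0)$. The viscosities are constant and satisfy $0<\mu\leq\nu:=\lambda+2\mu$. The pressure is smooth on $(0,\infty)$, and
\begin{equation}\label{P}
P'(1)>0,\qquad (s-1)(P(s)-P(1))>0\quad\hbox{for }s\neq1.
\end{equation}
The data have the critical regularity introduced in \cite{D00}:
\begin{equation}\label{data}
a_0:=\varrho_0-1\in\B0\cap\B1,\qquad\inf\varrho_0>0,\qquad v_0\in\B0.
\end{equation}

For data near a constant state, global existence goes back to Matsumura and Nishida \cite{MN}, Hoff \cite{Hoff} and Danchin \cite{D00}. Danchin and Mucha \cite{DM} found that a large bulk viscosity can replace the smallness of the velocity. They obtained a global solution under the condition
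\begin{equation}\label{DMcond}
\begin{gathered}
Ce^{CM}\bigl(\|a_0\|_{\B0}+\nu\|a_0\|_{\B1}+\|\cQ v_0\|_{\B0}+M^2+\mu^2\bigr)\leq\sqrt{\mu\nu},\\
M:=C\|\cP v_0\|_{\B0}\exp\bigl(C\mu^{-4}\|\cP v_0\|_{L_2}^4\bigr),
\end{gathered}
\end{equation}
where $\cP$ and $\cQ$ are the projectors on divergence-free and potential fields. Thus $\nu$ has to be doubly exponential in the size of the velocity, and $\varrho_0-1$ has to be $O(\nu^{-1/2})$. Chen and Zhai \cite{CZ} extended this result to $L_p$ type Besov spaces.

For $H^1$ velocities, the restriction on the density was removed by Danchin and Mucha \cite{DM2} on the torus and by Liao and Zodji \cite{LZ} in the plane. Lei and Xiong \cite{LX} then dispensed with the smallness of $\div v_0$ required in those works; see also \cite{WWZ} for the half-plane. The theorems of \cite{DM2,LX} allow for vacuum, but their lower bound on $\nu$ is an unspecified function of several norms, including $\|\nabla v_0\|_{L_2}$. In another direction, global existence under scaling invariant smallness conditions was recently studied in \cite{LS,WW,XZ}.

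Our aim is to find how large $\nu$ has to be. We set
$$
E_0:=\|a_0\|_{L_2}^2+\|v_0\|_{L_2}^2\quad\hbox{and}\quad\psi_0:=\Delta^{-1}\div(\varrho_0v_0).
$$
The function $\psi_0$ is bounded for all data satisfying \eqref{data}, since
$$\|\psi_0\|_{L_\infty}\leq C\|\cQ(\varrho_0v_0)\|_{\B0}\leq C(1+\|a_0\|_{\B1})\|v_0\|_{\B0}.$$

\begin{thm}\label{th:main}
For every $K>0$ there are positive constants $c$ and $C$, depending only on $K$ and $P$, with the following property. Let $0<\mu\leq\nu$, and let the data satisfy \eqref{data} and $\|\log\varrho_0\|_{L_\infty}+\nu^{-1}\|\psi_0\|_{L_\infty}\leq K$. If
\begin{equation}\label{cond}
E_0\leq c\,\mu\nu,
\end{equation}
then \eqref{CNS} has a unique global solution such that\footnote{The term $P'(1)\nabla a$ is needed at low frequencies, already for linear sound waves. On bounded time intervals it may be omitted.}
\begin{equation}\label{reg}
\begin{gathered}
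v\in\cC_b(\R_+;\B0),\qquad v_t+P'(1)\nabla a,\ \nabla^2v\in L_1(\R_+;\B0),\\
a:=\varrho-1\in\cC_b(\R_+;\B0\cap\B1)\cap L_2(\R_+;\B1).
\end{gathered}
\end{equation}
On $\R_+\times\R^2$ we have $|\log\varrho|\leq4K+1$, and also
\begin{equation}\label{dens}
|\log\varrho|\leq\|\log\varrho_0\|_{L_\infty}+\frac4\nu\|\psi_0\|_{L_\infty}+C\Bigl(\frac{E_0}{\mu\nu}+\frac\mu\nu\log\frac{e\nu}\mu\Bigr).
\end{equation}
\end{thm}

Rescaling reduces the problem to $\mu=1$, and then \eqref{DMcond} with $C$ large implies our hypotheses. The right-hand side $\sqrt{\mu\nu}$ is kept, but the factor $e^{CM}$ and the terms $M^2$, $\mu^2$ and $\nu\|a_0\|_{\B1}$ are gone. When $\nu$ is comparable to $\mu$, we get a small energy theorem with a constant independent of all derivatives of the data. When $\nu\gg\mu$, we get large solutions.

\begin{cor}
For arbitrary data satisfying \eqref{data}, the solution is global as soon as
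$$\nu\geq\max\bigl\{\mu,\ \|\psi_0\|_{L_\infty},\ CE_0/\mu\bigr\},$$
where $C$ depends only on $P$ and $\|\log\varrho_0\|_{L_\infty}$. If $\varrho_0\equiv1$ and $\nu\geq\mu$, it suffices that $\|v_0\|_{\B0}\leq c\sqrt{\mu\nu}$, where $c$ depends only on $P$.
\end{cor}

The linear dependence on the energy cannot be improved, because centrifugal force empties the core of a vortex. Fix a radial function $\eta\geq0$ in $\cC_c^\infty(B(0,1))$ with integral $1$, and write $x^\perp:=(-x_2,x_1)$.

\begin{thm}\label{th:sharp}
Let $\varrho_0\equiv1$ and $v_0(x)=\Lambda\,\eta(x/\mu)\,x^\perp/\mu$, so that $\psi_0=0$ and $E_0$ is a fixed multiple of $\Lambda^2\mu^2$. For every $L>0$ there is a constant $C_L$, depending only on $L$ and $P$, such that for $\Lambda\geq C_L$ and $\nu\geq C_L\mu$ the maximal solution satisfies
$$\sup_{t,x}|\log\varrho(t,x)|\geq\min\Bigl\{L,\ \frac{E_0}{C_L\,\mu\nu}\Bigr\}.$$
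\end{thm}

So $\mu\nu$ is the exact order of the energy up to which the density can be kept in a prescribed compact subset of $(0,\infty)$, and the term $E_0/(\mu\nu)$ in \eqref{dens} is optimal. It is in this sense that \eqref{cond} is sharp. We do not know whether singularities may form when $E_0$ is a large multiple of $\mu\nu$. We do not revisit the convergence rate of the velocity or the conditional result in dimension $d\geq3$ of \cite{DM}.

\medbreak
Let us describe the method. Along a trajectory, $\nu\log\varrho$ is driven by the effective viscous flux $G:=\nu\div v-P(\varrho)+P(1)$. We therefore need to bound the time integral of $G$ by $CE_0/\mu$, without any logarithmic factor. For a homogeneous incompressible fluid, $-G$ is the pressure, and this bound follows from Wente's inequality \cite{Wente} and the energy balance. For compressible fluids, the classical approach \cite{Des,Lions,VK} writes $G$ as the material derivative of $\Delta^{-1}\div(\varrho v)$ plus a commutator. But the sup norm of that commutator is just beyond the reach of $\|\nabla v\|_{L_2}^2$.

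Instead, we split $G$ into dyadic scales and subtract a different material derivative at each scale. It is built from a smoothed version of the density-weighted Helmholtz projection, with a smoothing length adapted to the motion of the particle. The remainders can then be summed as in Wente's inequality. This step is inspired by Meyers' perturbation argument \cite{Meyers} and by the validity of Wente's inequality for bounded measurable coefficients \cite{BG,CL}.

\medbreak
Section \ref{s:not} collects notation and known facts. Both theorems are proved in Section \ref{s:proof}. The Appendix shows that a solution whose density stays bounded above and below is global and satisfies \eqref{reg}.

\section{Notation, function spaces and basic facts}\label{s:not}

Replacing $(\varrho,v)$ by $(\varrho,v)(\mu t,\mu x)$ changes $(\mu,\nu,E_0,\|\psi_0\|_{L_\infty})$ into $(1,\nu/\mu,E_0/\mu^2,\|\psi_0\|_{L_\infty}/\mu)$. So \emph{we assume from now on that $\mu=1\leq\nu$}. We write $\|\cdot\|_q$ for the norm of $L_q(\R^2)$, and
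$$
\begin{gathered}
D_t:=\partial_t+v\cdot\nabla,\qquad\dot v:=D_tv,\qquad\omega:=\partial_1v^2-\partial_2v^1,\qquad\cL:=\Delta+(\nu-1)\nabla\div,\\
\theta:=\log\varrho,\qquad p:=P(\varrho)-P(1),\qquad G:=\nu\div v-p,\qquad\psi:=\Delta^{-1}\div(\varrho v).
\end{gathered}
$$
System \eqref{CNS} becomes
\begin{equation}\label{sys}
\nu D_t\theta+p=-G,\qquad\varrho\dot v=\nabla G+\nabla^\perp\omega.
\end{equation}

Let $\chi$ be smooth, radial and nonincreasing, equal to $1$ on $B(0,3/4)$ and supported in $B(0,4/3)$. Set $\dot\Delta_i:=\chi(2^{-i-1}D)-\chi(2^{-i}D)$ and $\|F\|_{\B s}:=\sum_{i\in\Z}2^{is}\|\dot\Delta_iF\|_2$. We refer to \cite{BCD} for the spaces $\B s$ and the Bernstein inequalities. Recall that $\B0\hookrightarrow L_2$, that $\B1\hookrightarrow\cC_0$, and that the product maps $\B1\times\B s$ to $\B s$ for $s=0,1$. The div-curl lemma of \cite{CLMS} and the embedding $\dot H^1\hookrightarrow BMO$ give
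\begin{equation}\label{clms}
\Bigl|\int F\det\nabla u\,dx\Bigr|\leq C\|\nabla F\|_2\|\nabla u\|_2^2.
\end{equation}

For $\eps\in(0,1/12]$, to be fixed later, define $q_\pm$ by $2/q_\pm=1\mp\eps$. For $r>0$ put
$$\|F\|_{(r)}:=\inf\bigl\{r^{-\eps}\|F_1\|_{q_-}+r^\eps\|F_2\|_{q_+}\,:\,F=F_1+F_2\bigr\}.$$
The real interpolation identity $(L_{q_-},L_{q_+})_{1/2,2}=L_2$ (see \cite{BL}) implies that
\begin{equation}\label{Kfun}
\sum_{j\in\Z}\|F\|_{(2^jr)}^2\leq C_\eps\|F\|_2^2\quad\hbox{for all }r>0.
\end{equation}

We use the local theory of \cite{D07} in the form recalled in \cite[Section 3]{DM}. Data satisfying \eqref{data} generate a unique maximal solution on some interval $[0,T_\star)$, with $\varrho>0$ and
$$
a\in\cC([0,T];\B0\cap\B1),\quad v\in\cC([0,T];\B0),\quad v_t,\nabla^2v\in L_1(0,T;\B0)
$$
for all $T<T_\star$. It can be continued beyond a finite time $T$ if
\begin{equation}\label{cont}
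\int_0^T\|\nabla v\|_\infty\,dt<\infty,\qquad\sup_{t<T}\|a(t)\|_{\B1}<\infty,\qquad\inf_{[0,T)\times\R^2}\varrho>0.
\end{equation}

This solution is more regular for positive times. Indeed, on $[t_0,t_1]\subset[0,T_\star)$ we have $v\in L_2(L_\infty)$. Testing by $u_t$ and using the method of continuity, we see that
\begin{equation}\label{lin}
\varrho D_tu-\cL u=F\in L_2(L_2),\qquad u(t_0)\in H^1,
\end{equation}
has a solution in $H^1(L_2)\cap L_2(H^2)$. The same is true for the backward problem. Take $F=-\nabla p$ and $u(t_0)=v(t_0)$, which is in $H^1$ for almost every $t_0$. The energy estimate for $u-v$ gives $u=v$. Hence $v\in H^1(L_2)\cap L_2(H^2)$ on compact subintervals of $(0,T_\star)$, which suffices for the computations of the next section.

\section{Proof of the main results}\label{s:proof}

We may suppose that $E_0>0$. Fix $L>0$ and $T_1<T_\star$, and assume that
\begin{equation}\label{boot}
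|\log\varrho|\leq L\quad\hbox{on }[0,T_1]\times\R^2.
\end{equation}
In this section, all constants (including those hidden in $\lesssim$) depend only on $L$ and $P$. Set
$$\cE:=\max\{E_0,E_0^{2/3}\}\quad\hbox{and}\quad N:=\cE+\sqrt{\cE\log(e\nu)}.$$
The main estimate is the following one. Its proof takes Steps 1 to 5.

\begin{prop}\label{p:flux}
Assume \eqref{boot} and $\cE\leq\nu$. Let $X$ be an integral curve of $v$, and let $[t_0,t_0+T]\subset[0,T_1]$ with $0<T\leq2\nu$. Then
$$\Bigl|\int_{t_0}^{t_0+T}G(t,X(t))\,dt\Bigr|\leq\sup_{|x-x'|\leq C\nu}|\psi(t_0,x)-\psi(t_0,x')|+CN.$$
\end{prop}

\subsubsection*{Step 1. Energy estimates}

By \eqref{P} and \eqref{boot}, the potential energy $\varrho\int_1^\varrho(P(s)-P(1))s^{-2}ds$ is comparable to $a^2$. So the energy balance gives
\begin{equation}\label{energy}
\sup_{[0,T_1]}\|(a,v)\|_2^2+\int_0^{T_1}\bigl(\|\nabla v\|_2^2+\nu\|\div v\|_2^2\bigr)dt\lesssim E_0.
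\end{equation}
Introduce the functions of time
$$A:=\|\omega\|_2^2+\nu^{-1}\|G\|_2^2+\nu^{-1}\cE,\qquad B:=\int\varrho|\dot v|^2dx,\qquad f:=\|\nabla v\|_3.$$
From \eqref{sys} and \eqref{energy} we get
\begin{equation}\label{AB}
\|\nabla v\|_2^2+\nu\|\div v\|_2^2\lesssim A,\qquad\|(\nabla G,\nabla\omega)\|_2^2\lesssim B,\qquad\int_{t_0}^{t_0+T}A\,dt\lesssim\cE.
\end{equation}
As in \cite{Hoff,HL,LX}, we test the momentum equation by $\dot v$. We have
$$\operatorname{curl}\dot v=D_t\omega+\omega\div v,\qquad\div\dot v=D_t\div v+(\div v)^2-2\det\nabla v,$$
and $D_tp=-\varrho P'(\varrho)\div v$. Therefore
\begin{equation}\label{H1id}
\frac{A'}2+B=\int\Bigl(2G\det\nabla v-\frac12\Bigl(\omega^2+\frac{G^2}\nu\Bigr)\div v\Bigr)dx+\frac1\nu\int(\varrho P'(\varrho)-p)\,G\div v\,dx.
\end{equation}
By \eqref{clms} and Ladyzhenskaya's inequality, the first integral is $O(\sqrt{AB}\,\|\nabla v\|_2)$. The last term is $O(A/\nu)$. Hence
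\begin{equation}\label{H1}
A'+B\leq CA(A+\nu^{-1}).
\end{equation}
Finally, $f\lesssim\|\omega\|_3+\nu^{-1}\|G\|_3+\nu^{-1}\|p\|_3$ and $\|p\|_3\lesssim E_0^{1/3}\leq\cE^{1/2}\leq(\nu A)^{1/2}$. So the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{f}
f\lesssim A^{1/3}(B+A/\nu)^{1/6}.
\end{equation}

\subsubsection*{Step 2. A corrector for the acceleration}

For $\sigma>0$, set
$$S_\sigma:=\chi(\sigma D)\cP+\chi(\sqrt\nu\,\sigma D)\cQ\quad\hbox{and}\quad b:=1-e^{-L}\varrho\in[0,1-e^{-2L}].$$
The symbol of $S_\sigma$ is supported in $\{|\xi|\leq4/(3\sigma)\}$ and satisfies Mikhlin's conditions of every order, uniformly in $\sigma$ and $\nu$. Thus $S_\sigma$ is uniformly bounded on $L_q$ for $1<q<\infty$. Summing over dyadic frequencies shows that the kernel of $\nabla S_\sigma$ is $O((\sigma+|x|)^{-3})$.

The norm of $S_\sigma$ on $L_2$ is at most $1$. By the Riesz--Thorin theorem, we can therefore fix $\eps=\eps(L)\in(0,1/12]$ so that $F\mapsto S_\sigma(bF)$ has norm at most $1-e^{-2L}/2$ on $L_q$ for $q_-\leq q\leq q_+$. The Neumann series for $(\Id-S_\sigma b)^{-1}$ is then bounded for $\|\cdot\|_2$ and for all the norms $\|\cdot\|_{(r)}$, uniformly in $\sigma$, $r$ and $\nu$.

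We measure the dissipation at length $r$ by a frequency envelope. With $\langle s\rangle:=\max\{s,1/s\}$, put
$$c_i:=\|\nabla\dot\Delta_iv\|_2+2^i\|(\Id-S_{2^{-i}})v\|_2,\qquad\alpha(r):=\sum_{i\in\Z}\langle2^ir\rangle^{-\eps/4}c_i.$$
By Plancherel's theorem, $\sum c_i^2\lesssim\|\nabla v\|_2^2+\nu\|\div v\|_2^2$. So for all $r,s>0$,
\begin{equation}\label{alpha}
\sum_{j\in\Z}\alpha(2^jr)^2\lesssim A,\qquad\alpha(s)\leq\langle s/r\rangle^{\eps/4}\alpha(r),\qquad c_i\leq\langle2^ir\rangle^{\eps/4}\alpha(r).
\end{equation}
Bernstein's inequality gives, for $3\leq q\leq8$,
\begin{equation}\label{diff}
\|v(\cdot+h)-v\|_q\lesssim\sum_i\min\{1,2^i|h|\}\,2^{-2i/q}c_i\lesssim|h|^{2/q}\alpha(|h|).
\end{equation}

\begin{lem}\label{l:corr}
Let $w=w^\sigma\in L_2$ be the solution of
\begin{equation}\label{w}
w=v-S_\sigma(v-bw).
\end{equation}
Then, for $r>0$ and $2\leq q\leq8$,
\begin{equation}\label{west}
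\|w\|_{(r)}\lesssim\|v\|_{(r)}\quad\hbox{and}\quad\|w\|_q\lesssim\sigma^{2/q}\alpha(\sigma).
\end{equation}
If $\sigma$ is a positive absolutely continuous function of time, then $w$ is absolutely continuous with values in $L_2$. Moreover, $z:=\dot v-D_tw$ satisfies, for almost every time and all $r>0$,
\begin{equation}\label{zest}
\|z\|_{(r)}\lesssim\alpha(r)^2+\min\{1,r/\sigma\}^\eps\bigl((\sigma^{-1}+|\sigma'|)\sqrt A+A/\nu\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_\sigma$. Since $w=(\Id-Sb)^{-1}(\Id-S)v$, we get the first inequality of \eqref{west}. As $\|(\Id-S_\sigma)v\|_2$ is nondecreasing in $\sigma$, we also get the second one for $q=2$. For $q=8$, note that \eqref{w} implies
$$w=\chi(\sigma D/2)w+(\Id-\chi(\sigma D/2))v,$$
and apply Bernstein's inequality. The other values of $q$ follow by interpolation.

To prove absolute continuity, subtract \eqref{w} at two times and invert $\Id-Sb$. It then suffices to use that $v$ and $a$ are absolutely continuous in $L_2$, that $\partial_\sigma S$ is bounded on $L_2$, and that $S$ maps $L_1$ to $L_2$.

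We now apply $D_t$ to $v-w=S(v-bw)$. Since $D_tb=(1-b)\div v$, we have
$$
\begin{aligned}
D_t(v-bw)&=e^{-L}\varrho\dot v+bz-(1-b)w\div v,\\
[v\cdot\nabla,S](bw)&=\textstyle\sum_n[v^n,\partial_nS](bw)+S(bw\div v).
\end{aligned}
$$
Hence $(\Id-Sb)z=Z_1+Z_2-Z_3-Z_4$, where
$$
\begin{gathered}
Z_1:=e^{-L}S(\nabla G+\nabla^\perp\omega)+\sigma'(\partial_\sigma S)(v-bw),\qquad Z_2:=[v\cdot\nabla,S]v,\\
Z_3:=\textstyle\sum_n[v^n,\partial_nS](bw),\qquad Z_4:=S(w\div v).
\end{gathered}
$$
It remains to bound these four terms in the norm $\|\cdot\|_{(r)}$.

Looking at the symbols, we find
$$
\begin{aligned}
\|S(\nabla G+\nabla^\perp\omega)\|_2&\lesssim\sigma^{-1}\bigl(\nu^{-1/2}\|G\|_2+\|\omega\|_2\bigr),\\
\|(\partial_\sigma S)(v-bw)\|_2&\lesssim\|\nabla v\|_2+\sqrt\nu\,\|\div v\|_2+\sigma^{-1}\|w\|_2.
\end{aligned}
$$
So $\|Z_1\|_2\lesssim(\sigma^{-1}+|\sigma'|)\sqrt A$. By \eqref{Kfun} and Bernstein's inequality, $\|Z_1\|_{(r)}\lesssim\min\{1,r/\sigma\}^\eps\|Z_1\|_2$.

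For $Z_2$, let $v_i:=\dot\Delta_iv$ and $q=q_\pm$. We claim that
$$\|[v_i\cdot\nabla,S]v_{i'}\|_q\lesssim2^{-\max\{i,i'\}}\|\nabla v_i\|_{2q}\|\nabla v_{i'}\|_{2q}.$$
If $i\geq i'-2$, this follows by bounding the two terms of the commutator separately. If $i\leq i'-3$, then $S$ acts only on frequencies of size $2^{i'}$. It can thus be replaced by a convolution operator whose kernel has first absolute moment $O(2^{-i'})$, and the claim follows from the mean value formula. With $n=\min\{i,i'\}$ and $n'=\max\{i,i'\}$, Bernstein's inequality now gives
$$r^{\pm\eps}\|[v_i\cdot\nabla,S]v_{i'}\|_{q_\pm}\lesssim(2^nr)^{\pm\eps}\,2^{-(n'-n)/3}c_nc_{n'}.$$
We choose the better sign for each term and use \eqref{alpha}:
$$\|Z_2\|_{(r)}\lesssim\sum_{n\leq n'}\langle2^nr\rangle^{-\eps}2^{-(n'-n)/3}c_nc_{n'}\lesssim\alpha(r)^2.$$

For $Z_3$, define $q\in[3,6]$ by $1/q=1/q_\pm-1/4$. By \eqref{diff} and \eqref{west},
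$$\|Z_3\|_{q_\pm}\lesssim\|w\|_4\int(\sigma+|h|)^{-3}\|v(\cdot+h)-v\|_q\,dh\lesssim\sigma^{\mp\eps}\alpha(\sigma)^2.$$
Hence $\|Z_3\|_{(r)}\lesssim\langle r/\sigma\rangle^{-\eps}\alpha(\sigma)^2\leq\alpha(r)^2$.

Lastly, Bernstein's inequality from $L_{4/3}$ gives $\|Z_4\|_{q_\pm}\lesssim\sigma^{\mp\eps}\alpha(\sigma)\|\div v\|_2$. Consequently,
$$\|Z_4\|_{(r)}\lesssim\langle r/\sigma\rangle^{-3\eps/4}\alpha(r)\sqrt{A/\nu}\leq\alpha(r)^2+\min\{1,r/\sigma\}^\eps A/\nu,$$
and \eqref{zest} follows.
\end{proof}

\subsubsection*{Step 3. Quiet and active scales}

Until the end of Step 5, we shift time so that $t_0=0$. Let
$$r_j:=2^j\sqrt T\quad(j\in\Z),\qquad I_k:=(r_{k-1}^2,r_k^2]\quad(k\leq0).$$
Using the corrector will cost a fixed amount for each dyadic scale. So we first select $O(\cE)$ scales outside of which it is not needed.

For $0<t\leq T$, set
$$\ell:=(A+1/t)^{-1/2}\quad\hbox{and}\quad y:=\log(1+tA)=\log(t/\ell^2).$$
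Let $d_k$ be the integral of $A$ over $I_{k-1}\cup I_k$, increased by $\cE$ if $k=0$. Then $\sum d_k\lesssim\cE$. Since $1/\nu\leq2/t$, inequality \eqref{H1} implies
$$y'+\ell^2(B+A/t)\leq CA.$$
There is a point of $I_{k-1}$ where $y\leq tA\lesssim d_k$. We integrate from that point, using $y\geq0$ and the fact that the positive part of $y'$ is at most $CA$. This gives
\begin{equation}\label{y}
\sup_{I_k}y+\int_{I_k}\bigl(|y'|+\ell^2(B+A/t)\bigr)dt\lesssim d_k.
\end{equation}
In particular, $y\lesssim\cE$ on $(0,T]$.

Let $M_k$ be the number $\sup_{I_k}tA+\int_{I_k}tB\,dt$, again increased by $\cE$ if $k=0$. Because $t=e^y\ell^2$, \eqref{y} gives $\log(1+M_k)\lesssim d_k$. Define
$$\delta_j:=\sum_{k\leq0}2^{-|j-k|/12}M_k\quad(j\in\Z),\qquad\bA:=\{j\in\Z:\delta_j>1\}.$$
Then $M_k\leq\delta_k\leq2^{|j-k|/12}\delta_j$, and
\begin{equation}\label{count}
\#\bA+\sum_{j\notin\bA}\delta_j\leq\sum_{k\leq0}\sum_{j\in\Z}\min\{1,2^{-|j-k|/12}M_k\}\lesssim\sum_{k\leq0}\log(1+M_k)\lesssim\cE.
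\end{equation}

By \eqref{f}, we have $f^{3/2}\lesssim A^{1/2}(B+A/t)^{1/4}\leq\ell^{-2}+\ell^2(B+A/t)$. So H\"older's inequality and \eqref{y} give
$$\int_{I_k}f^{3/2}dt\lesssim\min\{M_k^{3/4},1+d_k\}.$$
In particular $f\in L_1(0,T)$. Extend $f$ by zero to $\R$, and let $m$ be its Hardy--Littlewood maximal function. We claim that
$$\|m\|_{L_{3/2}(I_k)}\lesssim\sum_{n\leq0}2^{-2|k-n|/3}\|f\|_{L_{3/2}(I_n)}.$$
Indeed, the maximal theorem handles $f1_{I_n}$ for $|k-n|\leq1$. For the other $n$, the maximal function of $f1_{I_n}$ is at most $C\max\{r_k,r_n\}^{-2}\|f\|_{L_1(I_n)}$ on $I_k$. Using also \eqref{y}, \eqref{count} and $2\ell'/\ell=1/t-y'$, we conclude that
\begin{equation}\label{m}
\int_{I_k}m\,dt\lesssim r_k^{2/3}\delta_k^{1/2}\quad\hbox{and}\quad\sum_{k\in\bA,\,k\leq0}\ \int_{I_k}\Bigl(\frac1{\ell^2}+\frac{|\ell'|}\ell+m^{3/2}\Bigr)dt\lesssim\cE.
\end{equation}

We also need Lebesgue bounds for $v$. We have
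$$\Bigl|\frac d{dt}\int\varrho|v|^4dx\Bigr|\lesssim\sqrt B\,\|v\|_6^3\lesssim\sqrt{AB}\,\|v\|_4^2\quad\hbox{and}\quad\|v(T)\|_4^2\lesssim\sqrt{\cE A(T)}\leq\frac{M_0}{r_0}\cdotp$$
Integrating backward from $T$ gives $\|v\|_4^2\lesssim\sum_{n=k}^0M_n/r_n\lesssim\delta_k/r_k$ on $I_k$. Since $\|v\|_8^2\lesssim\|v\|_4\|\nabla v\|_2$, it follows that
\begin{equation}\label{Lq}
\|v\|_q\lesssim r_k^{2/q-1}\delta_k^{1/2}\quad\hbox{on }I_k,\quad\hbox{for }q=4,8.
\end{equation}

\subsubsection*{Step 4. Test functions following the particle}

For $t\in[0,T]$, define
$$\tau_j(t):=\max\Bigl\{\tau\in(0,r_j^2]:\int_{t-\tau}^{t+\tau}f\,ds\leq r_j^{2/3}\Bigr\}.$$
This function is positive, $1$-Lipschitz in $t$, and nondecreasing in $j$. If $\tau_j<r_j^2$, then $r_j^{2/3}\leq2\tau_jm$, and in particular $r_j\geq(2m)^{-3/4}$. Therefore
\begin{equation}\label{tau}
\tau_j^{-1}\leq r_j^{-2}+2r_j^{-2/3}m\quad\hbox{and}\quad\sum_{j:\,\tau_j<r_j^2}\tau_j^{-1/2}\lesssim m^{3/4}.
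\end{equation}

Let $U_j(t)$ be the mean value of $v(t)$ on $B(X(t),r_j)$. Let $Y_j$ be a primitive on $\R$ of $(X'-U_j)1_{(0,T)}$. Morrey's inequality gives $|Y_j'|\lesssim r_j^{1/3}f$. We smooth the motion of the particle relative to the mean flow by setting
$$X_j(t):=X(t)-Y_j(t)+\frac12\int_{-1}^1Y_j(t+s\tau_j(t))\,ds.$$
Then $X_j'-U_j=\frac12\int_{-1}^1Y_j'(t+s\tau_j)(1+s\tau_j')\,ds$. By the definition of $\tau_j$,
\begin{equation}\label{center}
|X_j-X|\lesssim r_j\quad\hbox{and}\quad|X_j'-U_j|\lesssim\min\{r_j/\tau_j,\ r_j^{1/3}m\}.
\end{equation}
Now set
$$\eta_j:=r_j^{-2}\eta\Bigl(\frac{x-X_j(t)}{r_j}\Bigr),\qquad\Phi_j:=\nabla\Delta^{-1}\eta_j,\qquad\phi_j:=\Phi_{j+1}-\Phi_j.$$
Outside $B(X_j,r_j)$ we have $\Phi_j=(x-X_j)/(2\pi|x-X_j|^2)$. Hence
$$|\nabla\Phi_j|\lesssim(r_j+|x-X|)^{-2},\qquad|\nabla^n\phi_j|\lesssim r_j(r_j+|x-X|)^{-2-n}\quad(n=0,1).$$
If $1<q<\infty$ and $q'$ is the conjugate exponent, it follows that
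\begin{equation}\label{phi}
\|\phi_j\|_{q'}\leq C_qr_j^{1-2/q},\quad\hbox{and so}\quad\Bigl|\int\varrho F\cdot\phi_j\,dx\Bigr|\lesssim\|F\|_{(r_j)}.
\end{equation}

The material derivative of $\phi_j$ is
$$D_t\phi_j=(v-U_j)\cdot\nabla\phi_j+(U_j-X_{j+1}')\cdot\nabla\Phi_{j+1}-(U_j-X_j')\cdot\nabla\Phi_j.$$
We bound it in two ways. First, Morrey's inequality gives
$$|v-U_j|\lesssim(r_j+|x-X|)^{1/3}f\quad\hbox{and}\quad|U_{j+1}-U_j|\lesssim r_j^{1/3}f,$$
and $f\leq m$ almost everywhere. Second, by \eqref{diff} with $q=4$, the root mean square of $v-U_j$ on $B(X,r_j)$ is $O(\alpha(r_j))$. Hence $|U_{j+1}-U_j|\lesssim\alpha(r_j)$, and for $n\geq0$ the root mean square of $v-U_j$ on $B(X,2^nr_j)$ is $O(2^{n/4}\alpha(r_j))$. Together with \eqref{center}, these bounds give
\begin{equation}\label{Dphi}
\|D_t\phi_j\|_{q'}\lesssim r_j^{1/3-2/q}m\quad(q=4,8),\qquad\|D_t\phi_j\|_2\lesssim\frac{\alpha(r_j)}{r_j}+\frac1{\tau_j}\cdotp
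\end{equation}

\subsubsection*{Step 5. Summation over the scales}

Write $[F]_j:=\int F\eta_j\,dx$. Since $\phi_j$ is a gradient, \eqref{sys} gives
\begin{equation}\label{tele}
\int\varrho\dot v\cdot\phi_j\,dx=[G]_j-[G]_{j+1},\qquad\int\varrho v\cdot\phi_j\,dx=[\psi]_j-[\psi]_{j+1}.
\end{equation}
Define $J\geq0$ by $2^J\leq\sqrt\nu<2^{J+1}$. By \eqref{AB},
\begin{equation}\label{top}
\int_0^T|[G]_{J+1}|\,dt\lesssim r_J^{-1}\int_0^T\sqrt{\nu A}\,dt\lesssim\sqrt\cE.
\end{equation}
So only the indices $j\leq J$ remain to be considered.

For $t\in I_k$, we call $j$ \emph{active} if $\max\{j,k\}\in\bA$, and \emph{quiet} otherwise. Put
$$\sigma_j:=\sqrt{\tau_j}+(\ell-r_j)_+\leq\max\{r_j,\ell\}.$$
This function is positive. It is absolutely continuous on $[0,T]$, because $\ell\leq\sqrt t$ makes the second term vanish near $t=0$. When $j$ is active, let $(w_j,z_j)$ be given by Lemma \ref{l:corr} with $\sigma=\sigma_j$. When $j$ is quiet, let $(w_j,z_j):=(v,0)$. Except at finitely many switching times,
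\begin{equation}\label{split}
\begin{gathered}
[G]_j-[G]_{j+1}=\Psi_j'+R_j,\\
\Psi_j:=\int\varrho w_j\cdot\phi_j\,dx,\qquad R_j:=\int\varrho\,(z_j\cdot\phi_j-w_j\cdot D_t\phi_j)\,dx.
\end{gathered}
\end{equation}
We first show that
\begin{equation}\label{R}
\sum_{j\leq J}\int_0^T|R_j|\,dt\lesssim\cE.
\end{equation}

\emph{Quiet indices.} Use \eqref{m}, \eqref{Lq} and \eqref{Dphi}, with $q=8$ if $j\leq k$ and $q=4$ if $j>k$. This yields
$$\int_{I_k}|R_j|\,dt\lesssim2^{(j-k)(1/3-2/q)}\delta_k\leq2^{-|j-k|/12}\delta_{\max\{j,k\}}.$$
By \eqref{count}, the sum over all pairs with $\max\{j,k\}\notin\bA$ is $O(\cE)$.

\emph{Active indices with $r_j\geq\ell$.} Here $\sigma_j=\sqrt{\tau_j}\leq r_j$, and $|\sigma_j'|\leq\tau_j^{-1/2}$ almost everywhere. By \eqref{alpha} and \eqref{west},
$$\|w_j\|_2\lesssim\min\bigl\{r_j\alpha(r_j),\sqrt{\tau_jA}\bigr\}.$$
So \eqref{zest}, \eqref{phi} and the second bound of \eqref{Dphi} give
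\begin{equation}\label{Rlarge}
|R_j|\lesssim\alpha(r_j)^2+\sqrt{A/\tau_j}+A/\nu.
\end{equation}
At a time $t\in I_k$, at most $C(1+y)$ of these indices satisfy $j\leq k$, and at most $\#\bA$ satisfy $j>k$. Their number is thus $O(1+\cE)=O(\nu)$. Hence the first and third terms of \eqref{Rlarge} add up to $O(A)$.

\emph{Active indices with $r_j<\ell$.} Now $\sigma_j\leq\ell$, with equality if $\tau_j=r_j^2$. Thus
$$\sigma_j^{-1}+|\sigma_j'|\leq\ell^{-1}+|\ell'|+2\tau_j^{-1/2}1_{\{\tau_j<r_j^2\}}\quad\hbox{almost everywhere}.$$
Also, $\min\{1,r_j/\sigma_j\}\leq2r_j/\ell$ and $\sqrt A\leq1/\ell$. By \eqref{west} and \eqref{Dphi},
$$\|w_j\|_8\|D_t\phi_j\|_{8/7}\lesssim(r_j/\ell)^{1/12}\ell^{-2/3}m\leq(r_j/\ell)^\eps(\ell^{-2}+m^{3/2}).$$
Combining with \eqref{zest}, we obtain
\begin{equation}\label{Rsmall}
|R_j|\lesssim\alpha(r_j)^2+\Bigl(\frac{r_j}\ell\Bigr)^\eps\Bigl(\frac1{\ell^2}+\frac{|\ell'|}\ell+m^{3/2}\Bigr)+\ell^{-1}\tau_j^{-1/2}1_{\{\tau_j<r_j^2\}}.
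\end{equation}

By \eqref{alpha}, \eqref{tau}, \eqref{Rlarge} and \eqref{Rsmall}, the sum of $|R_j|$ over all active indices is at most $C(\ell^{-2}+|\ell'|/\ell+m^{3/2})$. So, by \eqref{m}, the intervals $I_k$ with $k\in\bA$ contribute $O(\cE)$.

If $k\notin\bA$, the active indices on $I_k$ satisfy $j>k$ and $j\in\bA$, and \eqref{Rlarge} applies. Only its second term has still to be summed. As $\delta_k\leq1$, we have $\int_{I_k}A\,dt\lesssim1$, while \eqref{m} and \eqref{tau} give $\int_{I_k}\tau_j^{-1}dt\lesssim2^{-2(j-k)/3}$. Hence
$$\int_{I_k}\sqrt{A/\tau_j}\,dt\lesssim2^{-(j-k)/3}.$$
The sum over $k<j$ and $j\in\bA$ is $O(\#\bA)$. This proves \eqref{R}.

\smallbreak
It remains to bound the terms coming from $\Psi_j'$.

\emph{Jumps.} The function $\Psi_j$ can jump only at a time $r_k^2$ such that $j\leq k<0$ and exactly one of $k$, $k+1$ is in $\bA$. There are at most $2\#\bA$ such values of $k$. For each of them $\delta_k\leq2$, so that $A\leq2r_k^{-2}$ at time $r_k^2$. We also have $\sigma_j\leq r_k$ at that time. By \eqref{phi}, \eqref{Lq} and \eqref{west}, the sum of the sizes of the jumps at $r_k^2$ is at most
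$$C\sum_{j\leq k}r_j^{1/2}\bigl(\|v\|_4+\|w^{\sigma_j}\|_4\bigr)\lesssim\sum_{j\leq k}(r_j/r_k)^{1/2}\lesssim1.$$
So all the jumps together contribute $O(\cE)$.

\emph{Final time.} We have $|\Psi_j(T)|\lesssim\|v(T)\|_{(r_j)}$. There are $O(\log(e\nu)+\cE)$ indices $j\leq J$ with $r_j\geq\ell(T)$. By \eqref{Kfun} and the Cauchy--Schwarz inequality, they contribute $O(N)$. For the other ones, we use $\ell^2A=1-e^{-y}\leq y\lesssim\cE$ and get
$$\sum_{r_j<\ell}r_j^\eps\|v\|_{q_+}\lesssim\|v\|_2^{1-\eps}(\ell\|\nabla v\|_2)^\eps\lesssim\sqrt\cE.$$

\emph{Initial time.} Near $t=0$, the index $j$ is active if and only if $j\in\bA$. By \eqref{tele}, \eqref{west} and \eqref{Kfun}, for all $n\geq0$,
$$\Bigl|\sum_{j=-n}^J\Psi_j(0)-[\psi]_{-n}(0)+[\psi]_{J+1}(0)\Bigr|\lesssim\sum_{j\in\bA}\|v(0)\|_{(r_j)}\lesssim\sqrt{\cE\,\#\bA}\lesssim\cE.$$
Both averages of $\psi(0)$ are taken inside $B(X(0),Cr_J)$, and $r_J\leq\sqrt{\nu T}\leq\sqrt2\,\nu$.

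We now integrate \eqref{split}, sum over $-n\leq j\leq J$ and add \eqref{top}:
$$\Bigl|\int_0^T[G]_{-n}\,dt\Bigr|\leq\sup_{|x-x'|\leq C\nu}|\psi(0,x)-\psi(0,x')|+CN.$$
Since $G\in L_1(0,T;\cC_0)$, dominated convergence allows us to let $n\to\infty$. Proposition \ref{p:flux} is proved.

\subsubsection*{Step 6. Bounds on the density and proof of Theorem \ref{th:main}}

We return to the original time variable. For each $n\geq1$ with $n\nu\leq T_1$, use \eqref{energy} to pick $s_n\in[(n-1)\nu,n\nu]$ such that $\|\nabla v(s_n)\|_2^2\lesssim\cE/\nu$. As $\nabla\psi=\cQ(\varrho v)$, we have
$$\|\nabla\psi(s_n)\|_2+\nu^{1/4}\|\nabla\psi(s_n)\|_4\lesssim\sqrt\cE.$$
If $x$ lies in a disc $\Omega$ of radius $C\nu$, then $\psi(x)$ differs from the mean of $\psi$ on $\Omega$ by at most $C\int_\Omega|x-x'|^{-1}|\nabla\psi(x')|\,dx'$. Splitting this integral at $|x-x'|=\sqrt\nu$, we see that it is $O(\sqrt{\cE\log(e\nu)})$ at time $s_n$.

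An integral over a subinterval of $[n\nu,(n+1)\nu]$ is the difference of two integrals starting from $s_n$, where $s_0:=0$. So Proposition \ref{p:flux} gives, for $0\leq t_1\leq t_2\leq T_1$,
\begin{equation}\label{Gint}
\Bigl|\int_{t_1}^{t_2}G(t,X(t))\,dt\Bigr|\leq4\|\psi_0\|_\infty+C_1N\Bigl(1+\frac{t_2-t_1}\nu\Bigr).
\end{equation}

We conclude with an argument of Zlotnik \cite{Zl}. By \eqref{P} and \eqref{boot}, $p\,\theta\geq\gamma_0\theta^2$ for some $\gamma_0=\gamma_0(L,P)>0$. Set
$$\theta_*:=\max\{\|\log\varrho_0\|_\infty,\ C_1N/(\gamma_0\nu)\}.$$
Suppose that $\theta(t_2,X(t_2))>\theta_*$, and let $t_1$ be the last earlier time at which $\theta(t,X(t))=\theta_*$. Integrate the first equation of \eqref{sys} along $X$ over $[t_1,t_2]$. Since $p\geq C_1N/\nu$ there, \eqref{Gint} gives
$$\nu\bigl(\theta(t_2,X(t_2))-\theta_*\bigr)\leq4\|\psi_0\|_\infty+C_1N.$$
The same argument applies to $-\theta$. Thus
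\begin{equation}\label{final}
|\theta|\leq\|\log\varrho_0\|_\infty+4\nu^{-1}\|\psi_0\|_\infty+C_2N/\nu\quad\hbox{on }[0,T_1]\times\R^2.
\end{equation}

Take $L:=4K+1$. If $E_0\leq c\nu$ with $c\leq1$, then $\cE\leq c^{2/3}\nu$ and $N\leq2c^{1/3}\nu$. For $c$ small in terms of $K$ and $P$, \eqref{final} improves \eqref{boot} to $|\theta|\leq4K+1/2$. As $\|\theta(t)\|_\infty$ is continuous, \eqref{boot} and \eqref{final} hold for all $T_1<T_\star$. Theorem \ref{th:app} then gives $T_\star=\infty$ and \eqref{reg}. Finally, \eqref{dens} follows from \eqref{final} because $N\lesssim E_0+\log(e\nu)$. This proves Theorem \ref{th:main}. The corollary follows by taking $K=\|\log\varrho_0\|_\infty+1$.

\subsubsection*{Step 7. Proof of Theorem \ref{th:sharp}}

We may assume that $|\theta|\leq L$ on $[0,T_\star)\times\R^2$. Then $T_\star=\infty$ by Theorem \ref{th:app}, and \eqref{energy} holds with $E_0$ a fixed multiple of $\Lambda^2$. By uniqueness, the solution is invariant under rotations. With $r=|x|$, we can thus write
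$$v=u(t,r)\,\frac xr+s(t,r)\,\frac{x^\perp}r\cdotp$$
The functions $\varrho$, $G$, $\omega$ are radial, and the origin is a trajectory. Since $\cQ v=ux/r$, we have
\begin{equation}\label{hardy}
\int_0^\infty u^2\,\frac{dr}r\leq\|\nabla\cQ v\|_2^2=\|\div v\|_2^2.
\end{equation}

We first show that the swirl persists. The mass $\mathfrak m(t,x)$ of the disc $B(0,|x|)$ satisfies $D_t\mathfrak m=0$ and $|\nabla\mathfrak m|\lesssim r$, and is comparable to $r^2$. Fix $\zeta\in\cC_c^\infty(\R)$ equal to $1$ on $[0,\pi]$. Then $\zeta(\mathfrak m)$ is supported in a disc of radius $R_0=R_0(L)$. The function $\Gamma:=\int\varrho\,\zeta(\mathfrak m)\,x^\perp\cdot v\,dx$ satisfies
$$\Gamma(0)=\Lambda\int\eta|x|^2dx,\qquad|\Gamma'|=\Bigl|\int\omega\div(\zeta(\mathfrak m)x)\,dx\Bigr|\lesssim\|\omega\|_2.$$
So $|\Gamma(t)-\Gamma(0)|\lesssim\Lambda\sqrt t$, and $\Gamma\geq\Gamma(0)/2$ on $[0,2T_0]$ for some $T_0=T_0(L,P)\in(0,1/2]$. By the Cauchy--Schwarz inequality,
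\begin{equation}\label{swirl}
\int_0^{R_0}\varrho s^2\,\frac{dr}r\gtrsim\Lambda^2\quad\hbox{on }[0,2T_0].
\end{equation}

The radial momentum equation is $(\varrho u)_t+r^{-1}(r\varrho u^2)_r-\varrho s^2/r=G_r$. Multiply it by $\beta(r):=\chi(x/\sqrt\nu)$ and integrate with respect to $dr$:
$$G(t,0)=\int\varrho s^2\beta\,\frac{dr}r-\int\varrho u^2\Bigl(\frac\beta r-\beta'\Bigr)dr-\frac d{dt}\int\varrho u\beta\,dr-\int G\beta'\,dr.$$
For large $\nu$ we have $\beta=1$ on $[0,R_0]$, so \eqref{swirl} applies to the first term. By \eqref{hardy}, the second one is $O(\|\div v\|_2^2)$. Moreover,
$$\Bigl|\int\varrho u\beta\,dr\Bigr|+\Bigl|\int G\beta'\,dr\Bigr|\lesssim\sqrt\nu\,\|\div v\|_2+\nu^{-1/2}\|G\|_2\lesssim\sqrt\nu\,\|\div v\|_2+\Lambda.$$
Choose $T\in[T_0,2T_0]$ with $\nu\|\div v(T)\|_2^2\lesssim\Lambda^2$. Since $u=0$ initially and $p$ is bounded, we obtain
$$-\nu\log\varrho(T,0)=\int_0^T(G+p)(t,0)\,dt\geq C^{-1}\Lambda^2-C\bigl(\Lambda^2/\nu+\Lambda+1\bigr).$$
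The right-hand side is at least $\Lambda^2/(2C)$ when $\nu$ and $\Lambda$ are large in terms of $L$ and $P$. This proves Theorem \ref{th:sharp}.

\section{Appendix}

We show here that bounds on the density control the critical norms for all time. No relation between $E_0$ and $\nu$ is assumed.

\begin{thm}\label{th:app}
Assume \eqref{P} and \eqref{data}. If $\log\varrho$ is bounded on $[0,T_\star)\times\R^2$, then $T_\star=\infty$ and \eqref{reg} holds.
\end{thm}

\begin{proof}
Constants may now depend on $\nu$ and on the solution. Time norms are taken on $(t_0,T_\star)$, where $t_0\in(0,T_\star)$ is at our disposal.

\smallbreak
\emph{1. Estimates of Hoff type} (cf.\ \cite{Hoff}). With $h(\varrho):=(\varrho P'(\varrho)-p)p$, the last term of \eqref{H1id} equals
$$\int(\varrho P'(\varrho)-p)(\div v)^2dx+\frac1\nu\frac d{dt}\int\varrho\int_1^\varrho\frac{h(s)}{s^2}\,ds\,dx.$$
The quantity being differentiated is $O(\|a\|_2^2)$. So \eqref{energy} and Gronwall's lemma give $A\in L_\infty$ and $B\in L_1$. Hence $G,\omega\in L_4(L_4)$. Since $p$ is bounded, $(\div v)^4\lesssim G^4+(\div v)^2$, and therefore $\nabla v\in L_4(L_4)$.

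Applying $\partial_t+\div(v\,\cdot)$ to each component of the momentum equation gives, in the sense of distributions,
$$(\varrho\dot v)_t+\div(\varrho\dot v\otimes v)-\cL\dot v=\div\Sigma,\qquad|\Sigma|\lesssim|\nabla v|^2+|\nabla v|\in L_2(L_2).$$
By duality with the backward version of \eqref{lin}, solutions of this linear equation are unique in $L_{2,loc}(L_2)$. So, after a cut-off near $t=0$, $\dot v$ coincides with the solution given by the energy method. It follows that $\dot v\in L_\infty(L_2)\cap L_2(H^1)\subset L_4(L_4)$. By \eqref{sys},
$$g:=\|(G,\omega)\|_{W^1_4}\in L_4(t_0,T_\star).$$

\smallbreak
\emph{2. The Lipschitz bound.} We have $D_t\theta+\Pi(\theta)=-G/\nu$ with $\Pi(\theta):=(P(e^\theta)-P(1))/\nu$. After modifying $\Pi$ outside the range of $\theta$, we may assume that $\gamma\leq\Pi'\leq C$ on $\R$ for some real number $\gamma$. If $T_\star=\infty$, then $\|\theta(t)\|_\infty\to0$, because $p\,\theta\geq\gamma_0\theta^2$ and $\|G\|_\infty\in L_4$. In that case we may take $\gamma>0$, with the same $\Pi$ for all large $t_0$.

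Move the origin of time to $t_0$ and set $V(t):=\int_0^t\|\nabla v\|_\infty ds$. With $\cR:=\nabla^2\Delta^{-1}$, we have $V'\lesssim g+\|\cR\Pi(\theta)\|_\infty$. The kernel representation of $\cR$ gives, for $r>0$ and $q=2,4$,
\begin{equation}\label{dini}
\|\cR F\|_\infty\lesssim\|F\|_\infty+r^{-2/q}\|F\|_q+\int_0^r\sup_{|x-x'|\leq s}|F(x)-F(x')|\,\frac{ds}s\cdotp
\end{equation}

We use a nonlinear variant of Vishik's decomposition \cite{Vi}. Let $\theta^k$ solve $D_t\theta^k+\Pi(\theta^k)=-G/\nu$, with $\theta^0(0)=0$ and $\theta^k(0)=\chi(2^{-k}D)\theta(0)$ for $k\geq1$. As $\theta(0)\in L_2\cap\B1$, there is a summable sequence $\kappa_k\geq2^{-k/2}$, $k\geq0$, such that at time $0$
$$\|\theta^{k+1}-\theta^k\|_\infty+2^k\|\theta^{k+1}-\theta^k\|_2+2^{-k/2}\|(\theta^k,\theta^{k+1})\|_{\dot C^{1/2}}\leq\kappa_k.$$
Between times $s$ and $t$, the flow distorts distances by a factor of at most $e^{V(t)-V(s)}$. Its Jacobian is a ratio of densities, so it is bounded above and below. Integrating along trajectories, we find that $F_k:=\Pi(\theta^{k+1})-\Pi(\theta^k)$ satisfies
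$$\|F_k\|_\infty+2^k\|F_k\|_2\lesssim\kappa_ke^{-\gamma t},\qquad\|F_k\|_{\dot C^{1/2}}\lesssim\kappa_k2^{k/2}e^{C(t+V)}.$$
Then \eqref{dini} with $r=2^{-k}$ and $q=2$ gives $\|\cR F_k\|_\infty\lesssim\kappa_ke^{-\gamma t}(1+t+V)$.

In the same way, $\|\theta^0(t)\|_\infty+\|\theta^0(t)\|_4\lesssim\int_0^te^{-\gamma(t-s)}g(s)\,ds$, and
$$|\theta^0(t,x)-\theta^0(t,x')|\lesssim\int_0^te^{-\gamma(t-s)}g(s)\min\bigl\{1,e^{V(t)-V(s)}|x-x'|\bigr\}^{1/2}ds.$$
We apply \eqref{dini} to $\Pi(\theta^0)$ with $r=1$ and $q=4$. Since $\Pi(\theta)=\Pi(\theta^0)+\sum_kF_k$, we arrive at
\begin{multline}\label{V}
V'(t)\leq Cg(t)+Ce^{-\gamma t}(1+t+V(t))\\+C_3\int_0^te^{-\gamma(t-s)}g(s)\bigl(1+V(t)-V(s)\bigr)ds,
\end{multline}
where $C_3$ does not depend on $t_0$. By Gronwall's lemma, $V'\in L_4$ on every bounded part of the interval of existence.

If $T_\star=\infty$, Fubini's theorem and H\"older's inequality give
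$$\int_0^te^{-\gamma(t-s)}g(s)(V(t)-V(s))\,ds\leq C_\gamma\|g\|_{L_4}\int_0^te^{-\gamma(t-s)}V'(s)\,ds.$$
For large $t_0$, the norm $\|g\|_{L_4}$ is small, and this term is absorbed when we take the $L_4(0,t)$ norm of \eqref{V}. Thus $Z(t):=\|V'\|_{L_4(0,t)}^4$ satisfies
$$Z(t)\leq C+C\int_0^te^{-4\gamma s}s^3Z(s)\,ds,$$
and so it is bounded. In both cases, $\|\nabla v\|_\infty\in L_4(t_0,T_\star)$.

\smallbreak
\emph{3. Regularity of the density.} The next two differential inequalities are understood in integrated form. First,
$$\frac d{dt}\|\nabla\theta\|_2+\gamma\|\nabla\theta\|_2\leq C\|\nabla v\|_\infty\|\nabla\theta\|_2+C\|\nabla G\|_2.$$
If $T_\star=\infty$, the integral of $C\|\nabla v\|_\infty$ over $[s,t]$ is at most $C'+\gamma(t-s)/2$. So in both cases $\nabla\theta\in L_\infty(L_2)\cap L_2(L_2)$, and hence $\nabla^2v\in L_2(L_2)$. The product maps $H^1\times H^1$ to $H^{1/2}$, so $\varrho\dot v\in L_2(H^{1/2})$. Thus
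$$G\in L_\infty(L_2)\cap L_2(\dot H^{3/2})\subset L_3(\B1).$$
Next, \cite[Lemma 2.100]{BCD} gives
$$\sum_i2^i\|[v\cdot\nabla,\dot\Delta_i]\theta\|_2\lesssim(\|\nabla v\|_\infty+\|\nabla^2v\|_2)\|\theta\|_{\B1},$$
and the tame product and composition estimates give $\|\Pi(\theta)-\Pi'(0)\theta\|_{\B1}\lesssim\|\theta\|_\infty\|\theta\|_{\B1}$. Therefore
$$\frac d{dt}\|\theta\|_{\B1}+\Pi'(0)\|\theta\|_{\B1}\leq C\bigl(\|\nabla v\|_\infty+\|\nabla^2v\|_2+\|\theta\|_\infty\bigr)\|\theta\|_{\B1}+C\|G\|_{\B1}.$$
If $T_\star$ were finite, $\|a\|_{\B1}$ would stay bounded, and \eqref{cont} would allow us to continue the solution. So $T_\star=\infty$. The same inequality then shows that $\|a(t)\|_{\B1}\to0$ as $t\to\infty$.

\smallbreak
\emph{4. Integrability on $\R_+$.} Write the system as
$$a_t+\div v=-\div(av),\qquad v_t-\cL v+P'(1)\nabla a=H,$$
$$H:=-v\cdot\nabla v-\frac a\varrho\,\cL v-\Bigl(\frac{P'(\varrho)}\varrho-P'(1)\Bigr)\nabla a.$$
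Split $a=a^{\rm lo}+a^{\rm hi}$ at a large fixed frequency. With time norms on $(t_0,T)$, set
$$\cX:=\|(a,v)\|_{L_\infty(\B0)}+\|a\|_{L_\infty(\B1)}+\|(a^{\rm lo},v)\|_{L_1(\B2)}+\|a^{\rm hi}\|_{L_1(\B1)}.$$
We use the linear estimates of the small data theory \cite{D00,Ha}. At low frequencies, the linearized semigroup is bounded by $Ce^{-ct|\xi|^2}$. At high frequencies, $\cP v$ solves a heat equation. With $\gamma_1:=P'(1)/\nu$, Haspot's effective velocity $W:=\cQ v-\gamma_1\nabla\Delta^{-1}a$ satisfies
$$
\begin{aligned}
W_t-\nu\Delta W&=\cQ H+\gamma_1\cQ(av)+\gamma_1W+\gamma_1^2\nabla\Delta^{-1}a,\\
D_ta+\gamma_1a&=-\div W-a\div v.
\end{aligned}
$$
In the heat and damped transport estimates, the linear terms on the right are absorbed if the splitting frequency is large enough. By the product laws, we get
\begin{equation}\label{X}
\cX\lesssim\|(a,v)(t_0)\|_{\B0}+\|a(t_0)\|_{\B1}+\|(a,v)\|_{L_2(\B1)}^2+\|a\|_{L_\infty(\B1)}\cX,
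\end{equation}
with a constant independent of $T$ and of large $t_0$. By interpolation,
$$\|(a^{\rm lo},v)\|_{L_2(\B1)}^2\lesssim\|(a,v)\|_{L_4(\dot H^{1/2})}\|(a^{\rm lo},v)\|_{L_{4/3}(\B{3/2})}\lesssim\|(a,v)\|_{L_4(\dot H^{1/2})}\,\cX,$$
and $\|a^{\rm hi}\|_{L_2(\B1)}^2\lesssim\|a\|_{L_\infty(\B1)}\cX$. We know that $(a,v)\in L_\infty(L_2)\cap L_2(\dot H^1)\subset L_4(\dot H^{1/2})$ up to $t=\infty$, and that $\|a(t)\|_{\B1}\to0$. So, for $t_0$ large, the last two terms of \eqref{X} are absorbed, and $\cX$ is bounded independently of $T$. It follows that $a\in L_2(\R_+;\B1)$ and $H\in L_1(\R_+;\B0)$, which completes the proof of \eqref{reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin: {\em Fourier Analysis and Nonlinear Partial Differential Equations}, Springer (2011).

\bibitem{BL} J. Bergh and J. L\"ofstr\"om: {\em Interpolation Spaces. An Introduction}, Springer (1976).

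\bibitem{BG} F. Bethuel and J.-M. Ghidaglia: Improved regularity of solutions to elliptic equations involving Jacobians and applications, {\em J. Math. Pures Appl.}, {\bf 72}, 441--474 (1993).

\bibitem{CL} S. Chanillo and Y.Y. Li: Continuity of solutions of uniformly elliptic equations in $\R^2$, {\em Manuscripta Math.}, {\bf 77}, 415--433 (1992).

\bibitem{CZ} Z.-M. Chen and X. Zhai: Global large solutions and incompressible limit for the compressible Navier--Stokes equations, arXiv:1806.03640.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes: Compensated compactness and Hardy spaces, {\em J. Math. Pures Appl.}, {\bf 72}, 247--286 (1993).

\bibitem{D00} R. Danchin: Global existence in critical spaces for compressible Navier--Stokes equations, {\em Invent. Math.}, {\bf 141}, 579--614 (2000).

\bibitem{D07} R. Danchin: Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density, {\em Comm. Partial Differential Equations}, {\bf 32}, 1373--1397 (2007).

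\bibitem{DM} R. Danchin and P.B. Mucha: Compressible Navier--Stokes system: large solutions and incompressible limit, {\em Adv. Math.}, {\bf 320}, 904--925 (2017); arXiv:1603.07213.

\bibitem{DM2} R. Danchin and P.B. Mucha: Compressible Navier--Stokes equations with ripped density, {\em Comm. Pure Appl. Math.}, {\bf 76} (2023); arXiv:1903.09396.

\bibitem{Des} B. Desjardins: Regularity of weak solutions of the compressible isentropic Navier--Stokes equations, {\em Comm. Partial Differential Equations}, {\bf 22}, 977--1008 (1997).

\bibitem{Ha} B. Haspot: Existence of global strong solutions in critical spaces for barotropic viscous fluids, {\em Arch. Ration. Mech. Anal.}, {\bf 202}, 427--460 (2011).

\bibitem{Hoff} D. Hoff: Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, {\em J. Differential Equations}, {\bf 120}, 215--254 (1995).

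\bibitem{HL} X. Huang and J. Li: Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier--Stokes system with vacuum and large initial data, {\em J. Math. Pures Appl.}, {\bf 106}, 123--154 (2016).

\bibitem{LX} Q. Lei and C. Xiong: Global existence and incompressible limit of the Cauchy problem for 2D compressible Navier--Stokes equations with large bulk viscosity and large initial data, arXiv:2507.02497.

\bibitem{LZ} X. Liao and S.M. Zodji: Global-in-time well-posedness of the compressible Navier--Stokes equations with striated density, preprint (2024).

\bibitem{Lions} P.-L. Lions: {\em Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press (1998).

\bibitem{LS} B. L\"u and X. Song: Global well-posedness of two-dimensional compressible Navier--Stokes equations with vacuum under a scaling-invariant smallness condition, arXiv:2611.22325.

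\bibitem{MN} A. Matsumura and T. Nishida: The initial value problem for the equations of motion of viscous and heat-conductive gases, {\em J. Math. Kyoto Univ.}, {\bf 20}, 67--104 (1980).

\bibitem{Meyers} N.G. Meyers: An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\em Ann. Scuola Norm. Sup. Pisa}, {\bf 17}, 189--206 (1963).

\bibitem{VK} V.A. Vaigant and A.V. Kazhikhov: On the existence of global solutions of two-dimensional Navier--Stokes equations of a compressible viscous fluid, {\em Siberian Math. J.}, {\bf 36}, 1108--1141 (1995).

\bibitem{Vi} M. Vishik: Hydrodynamics in Besov spaces, {\em Arch. Ration. Mech. Anal.}, {\bf 145}, 197--214 (1998).

\bibitem{WWZ} S. Wang, G. Wu and X. Zhong: Global weak solutions and incompressible limit to the isentropic compressible Navier--Stokes equations in the half-plane with ripped density and large initial data, arXiv:2507.03505.

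\bibitem{WW} H. Wen and J. Wu: Global strong solutions to isentropic compressible Navier--Stokes equations under a scaling-invariant smallness condition in $\R^2$, arXiv:2611.22324.

\bibitem{Wente} H.C. Wente: An existence theorem for surfaces of constant mean curvature, {\em J. Math. Anal. Appl.}, {\bf 26}, 318--344 (1969).

\bibitem{XZ} L. Xu and X. Zhong: Scaling-invariant conditions for two-dimensional compressible Navier--Stokes equations, arXiv:2611.30606.

\bibitem{Zl} A.A. Zlotnik: Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, {\em Differ. Equ.}, {\bf 36}, 701--716 (2000).

\end{thebibliography}
\end{document}
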